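\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\D}{\mathsf{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{A Full Dichotomy for Regular Gap-Constraint Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subsequence matching with gap-constraints asks for an embedding of a query string $u$ in a document $\D$ such that certain gaps, which may overlap arbitrarily, belong to prescribed regular languages. Amarilli, Manea, Ringleb and Schmid (PODS 2026) proved that left-convex languages make this problem tractable, and asked for a class of languages that captures tractability exactly. We determine this class, whose members we call \emph{loop-convex}. Let $\Gamma$ be any fixed finite set of regular constraint languages. If all of them are loop-convex, then matching takes time $|\D|\cdot|u|^{O(1)}$, and after preprocessing of the same cost all embeddings can be enumerated with delay $O(|u|)$. Otherwise, matching is NP-complete. The same class separates, unconditionally, the languages whose queries compile into automata of polynomial size from those that need exponential size. Loop-convexity can be tested in polynomial time on a DFA. Finally, we show that the dichotomy does not extend to infinite sets of languages given as part of the input, unless $\mathrm{P}=\mathrm{NP}$.
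\end{abstract}

\section{Introduction}

A system for \emph{complex event recognition} (CER) watches a long stream of events and reports occurrences of patterns in it~\cite{survey,grez}. The events that form one occurrence need not be adjacent, and the pattern restricts what may happen between them. \emph{Subsequence matching with gap-constraints} isolates this mechanism~\cite{kleest,day,mrs,amrs}. A query consists of a string $u$ and a set $\C$ of triples $(i,j,L)$, where $i<j$ are positions of $u$ and $L$ is a regular language. A \emph{$\C$-embedding} places $u$ as a subsequence in a document $\D$ so that, for each triple, the factor of $\D$ strictly between the images of $i$ and $j$ lies in $L$.

For example, $u=\ta\tb\tc$ occurs in $\D=\ta\tc\tb\tb\ta\tc$ at positions $(1,3,6)$ and $(1,4,6)$. Both occurrences satisfy the constraint $(1,3,\Sigma^*\ta\Sigma^*)$, but only the second satisfies $(1,2,(\Sigma\Sigma)^*)$. We study two tasks: (1)~find a $\C$-embedding if there is one, and (2)~count and enumerate all $\C$-embeddings.

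Task~(1) is tractable if constraints only join neighbouring positions~\cite{day}. Manea, Richardsen and Schmid~\cite{mrs} extended this to other restricted patterns of overlap, and showed that the general problem is NP-complete even for languages with small automata. Amarilli, Manea, Ringleb and Schmid~\cite{amrs} restricted the languages instead of the overlaps. They call $L$ \emph{left-convex} if $v\in L$ and $xvz\in L$ imply $xv\in L$, and \emph{right-convex} if they imply $vz\in L$. For either class they solve task~(1) in time proportional to the document length times the query size. They also construct one fixed regular language for which the task is NP-complete. They leave open a full dichotomy, that is, a class of languages whose use is both necessary and sufficient for tractability.

\subsection{Our Contribution}

We prove such a dichotomy. Let $\Match(\Gamma)$ be the problem of deciding whether a $\C$-embedding exists, when all constraint languages come from a fixed finite set $\Gamma$ of regular languages. As is customary for constraint satisfaction problems, a class of languages is called tractable if $\Match(\Gamma)$ is in P for each of its finite subsets $\Gamma$.

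It turns out that convexity is needed only for extensions that continue a long repetition at each end of the word.

\begin{definition}\label{def:loop}
A \emph{frame} is a tuple $(x',x,z,z')$ of non-empty words such that $x'$ and $x$ end with the same letter, and $z$ and $z'$ begin with the same letter. A regular language $L$ is \emph{loop-convex} if there is an $N\geq 1$ such that, for every frame, every word $y$ and $v=(x'x)^N\,y\,(zz')^N$,
\[
v\in L \ \text{ and }\ xvz\in L \quad\Longrightarrow\quad xv\in L .
\]
\end{definition}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a finite set of regular languages.
\begin{enumerate}
\item[(a)] If every language in $\Gamma$ is loop-convex, then task~(1) can be solved in time $O(|\D|\cdot|u|^c)$, for a constant $c$ that depends only on $\Gamma$.
\item[(b)] If some $L\in\Gamma$ is not loop-convex, then already $\Match(\{L\})$ is NP-complete.
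\end{enumerate}
\end{theorem}

Thus, if $\mathrm{P}\neq\mathrm{NP}$, the loop-convex languages form the greatest tractable class. The theorem holds over every alphabet and does not assume that any auxiliary constraints, such as length constraints, are available. In particular, finitely many languages that are tractable separately are tractable together.

The class contains all left-convex and all right-convex regular languages. It also contains all piecewise testable languages and all Boolean combinations of conditions ``$w$ occurs as a factor''. For instance, ``the gap contains exactly two or exactly five $\ta$'s'' is tractable, and so is ``the gap begins \emph{and} ends with $\ta$''. In contrast, ``the gap begins \emph{or} ends with $\ta$'' is NP-complete, and so is ``the gap has even length'', even over a one-letter alphabet. Appendix~\ref{app:class} verifies these examples. It also shows that loop-convexity is decidable in polynomial time for DFAs, and is PSPACE-complete for NFAs.

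Many CER engines evaluate a query by compiling it into an automaton that reads the stream with the matched events marked. Loop-convexity determines when such an automaton can be small, with no complexity assumption.

\begin{theorem}\label{thm:automata}
Let $\Gamma$ be a finite set of regular languages. If all of them are loop-convex, then every query over $\Gamma$ compiles in polynomial time into an unambiguous automaton of size $O(|u|^c)$. Otherwise, there are arbitrarily long queries over $\Gamma$ for which every nondeterministic automaton has at least $2^{|u|/2}$ states.
\end{theorem}

This solves task~(2) on the whole tractable side.

\begin{theorem}\label{thm:enum}
Let $\Gamma$ be a finite set of loop-convex languages. The $\C$-embeddings of $u$ in $\D$ can be counted with $O(|\D|\cdot|u|^c)$ additions. They can be enumerated with preprocessing time $O(|\D|\cdot|u|^c)$ and delay $O(|u|)$.
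\end{theorem}

Our constant is $c=2h+2$, where $h$ is the height of a monoid recognising $\Gamma$. For task~(1) on left-convex languages, the algorithm of~\cite{amrs} therefore has a better dependency on the query, and it also allows the languages to be part of the input. For loop-convex languages in general, an exponent linear in $h$ is unavoidable under the exponential time hypothesis, ETH (Proposition~\ref{prop:clique}).

The restriction to finite $\Gamma$ cannot be dropped either. Suppose that $\mathrm{P}\neq\mathrm{NP}$ and that the languages come from an infinite class and are given as regular expressions. Then there is no greatest class with a polynomial-time algorithm, since mixing left-convex and right-convex constraints is NP-complete~\cite[Section~6]{amrs}. We show that there are even classes of NP-intermediate complexity (Theorem~\ref{thm:ladner}).

\subsection{Further Related Work}

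The dichotomy of Bulatov~\cite{bulatov} and Zhuk~\cite{zhuk} concerns a fixed finite domain and does not apply here, because our domain is the set of positions of the document. The tractability results of~\cite{amrs} rest on min-closed relations~\cite{jc}, as does the dichotomy for conjunctive queries over trees~\cite{gks}. Loop-convex constraints need not be min-closed or max-closed, and our algorithm works differently. Conditions on loops also govern the classifications of regular simple path queries~\cite{bbg} and regular trail queries~\cite{mnp}.

Several of our tools have precedents. Combining a forward and a backward deterministic pass goes back to Sch\"utzenberger's bimachines~\cite{schutz}. Our bound on the number of states is close in spirit to the path summaries used for sliding windows~\cite{ganardi}. The enumeration procedure follows the approach of~\cite{abjm,mr}. In the hardness proof, we fix positions up to a symmetry by copying the target structure into the instance, as is done for cores in constraint satisfaction~\cite{bjk}.

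\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$. The alphabet $\Sigma$ is finite and fixed. The factor of a word $w$ from position $i$ to position $j$ is $w[i:j]$, which is empty if $i=j+1$.

\subsection{Embeddings and Gap-Constraints}

An \emph{embedding} of $u$ in $\D$ is a strictly increasing map $e\colon[|u|]\to[|\D|]$ with $\D[e(i)]=u[i]$ for all $i$. Its \emph{$(i,j)$-gap} is $\D[e(i)+1:e(j)-1]$. A \emph{query over $\Gamma$} is a pair $(u,\C)$, where $\C$ is a set of triples $(i,j,L)$ with $1\le i<j\le|u|$ and $L\in\Gamma$. An embedding is a \emph{$\C$-embedding} if its $(i,j)$-gap lies in $L$ for every $(i,j,L)\in\C$. We assume $1\le|u|\le|\D|$, and note that $|\C|\le|\Gamma||u|^2$. Running times refer to the word RAM, and hidden constants may depend on $\Gamma$.

We encode a pair $(\D,e)$ as the word over $\Sigma\times\{0,1\}$ obtained from $\D$ by marking the image of $e$. Let $\Enc(u,\C)$ be the language of these encodings, over all documents $\D$ and all $\C$-embeddings $e$ of $u$ in $\D$. An \emph{automaton for the query} is a finite automaton accepting $\Enc(u,\C)$. It is \emph{unambiguous} if no word has two accepting runs.

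\subsection{Monoids}

We use basic facts from~\cite{pin}. The \emph{syntactic congruence} of $L$ is defined by $w\equiv w'$ if $xwz\in L\Leftrightarrow xw'z\in L$ for all words $x,z$. For regular $L$, there is an $\omega\ge1$ with $w^{2\omega}\equiv w^\omega$ for all $w$. A surjective morphism $\varphi\colon\Sigma^*\to M$ onto a finite monoid \emph{recognises} $L$ if $L=\varphi^{-1}(\varphi(L))$. In that case, $\varphi(w)=\varphi(w')$ implies $w\equiv w'$. For every finite set $\Gamma$ of regular languages, a single such morphism recognises all members of $\Gamma$.

Green's preorders on $M$ are given by $s\le_\ell t$ if $s\in Mt$, and $s\le_r t$ if $s\in tM$. Their equivalences are $\sim_\ell$ and $\sim_r$. Note that $s\sim_\ell t$ implies $st'\sim_\ell tt'$ for all $t'\in M$. The \emph{height} of $M$ is the largest number of elements in a strictly decreasing chain for $\le_\ell$ or for $\le_r$.

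\section{Splitting a Loop-Convex Constraint Into Two Tests}\label{sec:split}

We first restate Definition~\ref{def:loop} in a symmetric form. A frame $(x',x,z,z')$ \emph{fixes} a word $v$ if $x'xv\equiv v\equiv vzz'$.

\begin{lemma}\label{lem:forms}
For a regular language $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ is loop-convex.
\item[(ii)] Whenever a frame $(x',x,z,z')$ fixes $v$, and $v\in L$ and $xvz\in L$, then $xv\in L$.
\item[(iii)] Whenever a frame $(x',x,z,z')$ fixes $v$, and $xv\in L$ and $vz\in L$, then $v\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the frame fixes $v$, then $v\equiv(x'x)^Nv(zz')^N$, so (i) implies (ii). Conversely, the word $(x'x)^\omega y(zz')^\omega$ is fixed by the frame $((x'x)^{\omega-1}x',\,x,\,z,\,z'(zz')^{\omega-1})$. Hence (ii) implies (i) with $N=\omega$.

If $(x',x,z,z')$ fixes $v$, then $(x,x',z,z')$ fixes $v_1=xv$, and $x'v_1\equiv v$. Statement (ii) for $v_1$ and the second frame is statement (iii) for $v$ and the first frame. The same holds with (ii) and (iii) exchanged.
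\end{proof}

Now fix a morphism $\varphi\colon\Sigma^*\to M$ that recognises $L$. For a letter $a$, call a word $w$ \emph{left-$a$-stable} if $\varphi(aw)\sim_\ell\varphi(w)$, and \emph{right-$a$-stable} if $\varphi(wa)\sim_r\varphi(w)$. We enlarge $L$ in two ways:
\begin{align*}
\lft_a(L)&=L\cup\{w \text{ left-$a$-stable}\mid \varphi(w)\sim_\ell\varphi(w')\text{ for some left-$a$-stable }w'\in L\},\\
\rgt_b(L)&=L\cup\{w \text{ right-$b$-stable}\mid \varphi(w)\sim_r\varphi(w')\text{ for some right-$b$-stable }w'\in L\}.
\end{align*}
Each enlargement discards information about one end of the word. For a loop-convex language, the two together lose nothing.

\begin{lemma}\label{lem:split}
If $L$ is loop-convex, then $L=\lft_a(L)\cap\rgt_b(L)$ for all $a,b\in\Sigma$.
\end{lemma}

\begin{proof}
One inclusion is trivial. For the other, suppose that $v\notin L$ lies in both enlargements. Then $v$ is left-$a$-stable, and there is a left-$a$-stable $w\in L$ with
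\[
\varphi(av)\sim_\ell\varphi(v)\sim_\ell\varphi(w)\sim_\ell\varphi(aw).
\]
From $\varphi(w)\le_\ell\varphi(av)$ we obtain a word $x$ ending with $a$ such that $\varphi(xv)=\varphi(w)$. From $\varphi(v)\le_\ell\varphi(aw)$ we obtain a word $x'$ ending with $a$ such that $\varphi(x'w)=\varphi(v)$. Hence $xv\in L$ and $x'xv\equiv v$. Symmetrically, there are words $z,z'$ beginning with $b$ such that $vz\in L$ and $vzz'\equiv v$. By Lemma~\ref{lem:forms}(iii), we have $v\in L$, a contradiction.
\end{proof}

\section{Matching in Time Linear in the Data Size}\label{sec:algo}

Let $\Gamma$ be a finite set of loop-convex languages, all recognised by $\varphi\colon\Sigma^*\to M$. Let $h$ be the height of $M$, and let $(u,\C)$ be a query over $\Gamma$ with $|u|=m$.

An automaton could remember the image under $\varphi$ of every gap that has been opened so far. This takes $2^{O(m)}$ states. We show that polynomially many states suffice if we only test the languages $\lft_a(L)$. The languages $\rgt_b(L)$ are then tested from the other side.

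\begin{lemma}\label{lem:dfa}
In time $O(m^{h+2})$, we can construct a DFA with $O(m^{h+1})$ states that accepts a marked word if and only if its marked letters spell $u$ and, for every $(i,j,L)\in\C$, the $(i,j)$-gap lies in $\lft_{u[i]}(L)$.
\end{lemma}

\begin{proof}
Define the \emph{$a$-summary} of a word $w$ to be the $\sim_\ell$-class of $\varphi(w)$ if $w$ is left-$a$-stable, and the element $\varphi(w)$ otherwise. The summary also records which case applies. For given $a$, it has two properties.

First, it determines whether $w\in\lft_a(L)$. In the stable case, this holds exactly if the class contains the image of a left-$a$-stable word of $L$. In the other case, it holds exactly if $\varphi(w)\in\varphi(L)$.

Second, together with a letter $d$, it determines the $a$-summary of $wd$. This is clear if $\varphi(w)$ is known. In the stable case, we use that $\sim_\ell$ is preserved by right multiplication: $wd$ is again stable, and the class of $\varphi(wd)$ depends only on $d$ and the class of $\varphi(w)$.

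Suppose that the automaton has read a prefix with $k\le m$ marks. For $i\in[k]$, let $w_i$ be the part of this prefix after the $i$-th mark, with marks erased. The state consists of $k$ and the $u[i]$-summaries of the words $w_i$. On an unmarked letter, the automaton updates all summaries. On a marked letter, it first checks that $k<m$, that the letter is $u[k+1]$, and that $w_i\in\lft_{u[i]}(L)$ for every $(i,k+1,L)\in\C$. If a check fails, it moves to a rejecting sink. Otherwise, it updates all summaries and appends the $u[k+1]$-summary of the empty word. The states with $k=m$ are accepting. This DFA accepts the stated language.

It remains to count the reachable states. For $1<i\le k$, the word $u[i]w_i$ is a suffix of $w_{i-1}$, so
\[
\varphi(w_{i-1})\le_\ell\varphi(u[i]w_i)\le_\ell\varphi(w_i).
\]
Therefore $[k]$ splits into at most $h$ intervals, on each of which the $\sim_\ell$-class of $\varphi(w_i)$ is constant. If $i$ is not the first index of its interval, then the three elements above are equivalent. In that case, $w_i$ is left-$u[i]$-stable and its summary is the class of the interval. So the state is determined by $k$ and by the pairs $(i,\varphi(w_i))$ for the first indices $i$ of the intervals. This gives at most $(m+1)(m|M|+1)^h$ states besides the sink. We generate them by graph search, computing each successor and looking it up in a trie in time $O(m)$.
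\end{proof}

\begin{theorem}\label{thm:compile}
In time $O(m^{2h+2})$, we can construct an unambiguous automaton for $(u,\C)$ with $O(m^{2h+2})$ states and transitions.
\end{theorem}

\begin{proof}
Let $A_1$ be the DFA of Lemma~\ref{lem:dfa}. The mirror image of that construction gives a DFA $A_2$ that reads the marked word from right to left and tests, for every $(i,j,L)\in\C$, that the $(i,j)$-gap lies in $\rgt_{u[j]}(L)$. By Lemma~\ref{lem:split}, a marked word belongs to $\Enc(u,\C)$ if and only if both DFAs accept it.

The product automaton has a transition from $(s,t)$ to $(s',t')$ on a symbol if $A_1$ moves from $s$ to $s'$ and $A_2$ moves from $t'$ to $t$ on that symbol. A pair $(s,t)$ is initial if $s$ is initial and $t$ is accepting. It is final if $s$ is accepting and $t$ is initial. An accepting run consists of the unique runs of $A_1$ and $A_2$, so the product is unambiguous. A transition is determined by its symbol, $s$ and $t'$, which gives the size bound.
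\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Put $c=2h+2$. Build a directed acyclic graph whose nodes are the pairs of an index $p\in[0,|\D|]$ and a state of the automaton. Between layers $p-1$ and $p$, insert an \emph{unmarked edge} for every transition on $(\D[p],0)$, and a \emph{marked edge} for every transition on $(\D[p],1)$. Add a source with unmarked edges to the initial states of layer $0$, and a target with unmarked edges from the final states of layer $|\D|$. This graph has size $O(|\D|m^c)$. By unambiguity, its source-to-target paths are in bijection with the $\C$-embeddings of $u$ in $\D$. A graph search finds such a path if there is one.
\end{proof}

\subsection{Conditional Lower Bound on the Exponent}

\begin{proposition}\label{prop:clique}
Assume ETH. For no computable function $f$ is there an algorithm that, given $\varphi\colon\Sigma^*\to M$, a set $\Gamma$ of loop-convex languages recognised by $\varphi$, and an instance of $\Match(\Gamma)$, decides the instance in time $f(|M|)\cdot|\D|^{o(h)}$. This holds for $|\Sigma|=|\Gamma|=3$.
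\end{proposition}

\begin{proof}
Under ETH, $k$-Clique on $n$ vertices has no algorithm with running time $f(k)n^{o(k)}$~\cite{chkx}. Let $\Sigma=\{\ta,\tb,\tc\}$. Let $M$ consist of a zero and the factors of $(\tb\tc)^k$, multiplied by concatenation, with result zero if the concatenation is not such a factor. Let $\varphi$ erase $\ta$ and keep $\tb$ and $\tc$. Then $|M|=O(k)$ and $h\le2k+2$. Every language recognised by $\varphi$ is loop-convex with $N=2k+1$. Indeed, in Definition~\ref{def:loop}, either $x\in\ta^*$ or $\varphi(v)$ is zero, and in both cases $\varphi(xv)=\varphi(v)$.

We use $L_1=\varphi^{-1}(\tb\tc)$, $L_2=\varphi^{-1}(\{\varepsilon,\tb,\tc\})$, and the language $L_3$ of all words whose image is \emph{not} a factor that begins with $\tc$ and ends with $\tb$. Given a graph on $[n]$, let $m=k(n+1)+1$, $u=\ta^m$ and $\D=(\ta^m\tb\ta^m\tc)^k\ta^m$. Number the $\ta$-blocks of $\D$ from $0$ to $2k$. Name the positions of $u$
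\[
r_0,\ x_{1,1},\dots,x_{1,n},\ r_1,\ \dots,\ r_{k-1},\ x_{k,1},\dots,x_{k,n},\ r_k .
\]
Impose $L_1$ between $r_{t-1}$ and $r_t$ for each $t$, and $L_2$ between any two consecutive positions. Impose $L_3$ between $x_{s,i}$ and $x_{t,j}$ whenever $s<t$ and $\{i,j\}$ is not an edge (including $i=j$).

The $L_1$-constraints put $r_t$ in block $2t$. The $L_2$-constraints then force, for each $t$, some $x_{t,i}$ into block $2t-1$. An $L_3$-constraint says exactly that its two positions are not both in odd blocks. Hence a $\C$-embedding yields a $k$-clique. Conversely, given a clique $i_1,\dots,i_k$, we place $x_{t,i}$ in block $2t-2$, $2t-1$ or $2t$ according to whether $i<i_t$, $i=i_t$ or $i>i_t$. As $|\D|=O(k^2n)$, the claim follows.
\end{proof}

\section{Counting and Enumerating All Satisfying Embeddings}

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
Take the graph from the proof of Theorem~\ref{thm:main}(a), and delete all nodes that are not on a source-to-target path. If nothing remains, there is no $\C$-embedding. Otherwise, we count the paths with one addition per edge.

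For enumeration, let $F(p)$ be the set of marked edges that occur as the first marked edge of a path from node $p$. Every source-to-target path has exactly $m$ marked edges. So the $\C$-embeddings correspond bijectively to the sequences $f_1,\dots,f_m$ with $f_1\in F(\text{source})$ and $f_{i+1}\in F(\text{head of }f_i)$, and every shorter sequence of this kind can be extended. It thus suffices to list each $F(p)$ with constant start-up time and constant delay. Then $m$ nested loops give delay $O(m)$.

The set $F(p)$ is the union of the singletons $\{f\}$ over the marked edges $f$ leaving $p$, and of the sets $F(p')$ over the unmarked edges $(p,p')$. This union is disjoint, since otherwise some marked word would have two accepting runs. We represent a non-empty set by a pair $(f,T)$, where $f$ is one of its elements and $T$ is a possibly empty binary tree that holds one of the other elements in each node. The disjoint union of $(f,T)$ and $(f',T')$ is $(f,T'')$, where $T''$ has a new root holding $f'$ and pointers to $T$ and $T'$. This takes constant time and modifies neither argument. We can therefore compute all sets $F(p)$, from the last layer to the first, in time linear in the graph. To list a set, we output $f$ and traverse $T$ in preorder, using a stack of non-empty subtrees. Each step takes constant time and produces an element.
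\end{proof}

\section{Hardness Results for Languages That Are Not Loop-Convex}\label{sec:hard}

Throughout this section, $L$ is regular and not loop-convex. By Lemma~\ref{lem:forms}(iii), there are a frame $(x',x,z,z')$ and a word $v$ such that, for $X=x'x$ and $Z=zz'$,
\begin{equation}\label{eq:witness}
Xv\equiv v\equiv vZ,\qquad v\notin L,\qquad xv\in L,\qquad vz\in L .
\end{equation}
Let $a$ be the last letter of $x$ and $x'$, and let $b$ be the first letter of $z$ and $z'$. Possibly $a=b$.

We begin with a fooling-set argument. Together with Theorem~\ref{thm:compile}, it proves Theorem~\ref{thm:automata}.

\begin{proposition}
Let $u=a^nb^n$ and $\C=\{(i,n+i,L)\mid i\in[n]\}$. Every nondeterministic automaton for $(u,\C)$ has at least $2^n$ states.
\end{proposition}

\begin{proof}
For $I\subseteq[n]$, obtain $\lambda_I$ from $X^n$ by marking, in the $i$-th copy of $X$, the last letter of $x'$ if $i\in I$ and the last letter of $x$ otherwise. Obtain $\rho_I$ from $Z^n$ by marking, in the $i$-th copy of $Z$, the first letter of $z$ if $i\in I$ and the first letter of $z'$ otherwise. In $\lambda_Iv\rho_I$, every constrained gap is congruent to $xv$ or to $vz$, so this word is accepted. If $i\in J\setminus I$, then the $(i,n+i)$-gap of $\lambda_Iv\rho_J$ is congruent to $v$, so this word is rejected. Fix an accepting run on each word $\lambda_Iv\rho_I$. The states that these runs reach after $\lambda_I$ must be pairwise distinct.
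\end{proof}

The next theorem implies Theorem~\ref{thm:main}(b).

\begin{theorem}\label{thm:hard}
$\Match(\{L\})$ is NP-complete. Under ETH, it cannot be solved in time $2^{o(|\D|)}$.
\end{theorem}

Membership in NP is clear. We reduce from Vertex Cover. The difficulty is that we have neither length constraints nor separator symbols, and the document may even be unary. So there is no direct way to confine a query position to its gadget. Instead, we let $u$ be almost as long as $\D$, and treat the positions that an embedding skips as a budget. Putting a vertex into the cover will cost one period of the document.

\paragraph{The periodic relation.}
Consider the bi-infinite word $W=\cdots XXX\,v\,ZZZ\cdots$, indexed so that $v$ occupies positions $1,\dots,|v|$. Call a position \emph{left} if it is at most $0$, and \emph{right} if it exceeds $|v|$. The factor between a left position $p$ and a right position $q$ has the form $X_0X^ivZ^jZ_0$, where $X_0$ depends only on $p\bmod|X|$, and $Z_0$ only on $q\bmod|Z|$. By~\eqref{eq:witness}, this factor is congruent to $X_0vZ_0$. Hence there are maps $\alpha,\beta\colon\Z\to\Sigma$ with periods $|X|$ and $|Z|$, respectively, and a relation $R\subseteq\Z^2$ invariant under translation by $(|X|,0)$ and $(0,|Z|)$, such that for all left $p$ and right $q$,
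\[
\alpha(p)=W[p],\qquad\beta(q)=W[q],\qquad (p,q)\in R\iff W[p+1:q-1]\in L .
\]
Put $p_1=-|x|$, $q_0=|v|+1$ and $q_1=q_0+|z|$. Then $\alpha(0)=\alpha(p_1)=a$ and $\beta(q_0)=\beta(q_1)=b$, and \eqref{eq:witness} gives
\begin{equation}\label{eq:R}
(0,q_0)\notin R,\qquad(p_1,q_0)\in R,\qquad(0,q_1)\in R .
\end{equation}

Let $G$ be the set of all $(d,d')\in\Z^2$ such that $\alpha$ is invariant under translation by $d$, $\beta$ under translation by $d'$, and $R$ under translation by $(d,d')$. This is a subgroup of $\Z^2$. Let $P$ and $Q$ be the least positive integers with $(P,0)\in G$ and $(0,Q)\in G$. Then $(d,0)\in G$ implies $P\mid d$, and $(0,d')\in G$ implies $Q\mid d'$.

\begin{lemma}\label{lem:window}
Let $I$ and $J$ be intervals of $P$ and $Q$ integers, respectively. Suppose that $\alpha(p+d)=\alpha(p)$ for all $p\in I$, that $\beta(q+d')=\beta(q)$ for all $q\in J$, and that $(p+d,q+d')\in R$ for all $(p,q)\in R\cap(I\times J)$. Then $(d,d')\in G$.
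\end{lemma}

\begin{proof}
By periodicity, the three hypotheses extend to all integers. Translation by $(d,d')$ therefore maps the finite set $R\bmod(P,Q)$ injectively into itself, and hence onto itself.
\end{proof}

Finally, let $S=\{p\in\Z\mid\alpha(p)=a,\ (p,q_0)\in R\}$. This set has period $P$, contains $p_1$, and does not contain $0$. So the number $\kappa=|S\cap[0,P]|$ satisfies $1\le\kappa\le P-1$.

\paragraph{The instance.}
Let $([n],E)$ be a graph with $E\ne\emptyset$, and let $k\le n$ be the bound on the size of the cover. Put
\[
\mu=Q|E|,\qquad\Delta=\mu(P-\kappa)+kQ .
\]
We choose adjacent intervals of positions of $W$, in the order
\[
T_0,\ E_1,\ T_1,\ \dots,\ E_\mu,\ T_\mu,\ B,\ T'_0,\ V_1,\ T'_1,\ \dots,\ V_n,\ T'_n ,
\]
with the following properties.
\begin{itemize}
\item The \emph{buffer} is $B=[1-\Delta,|v|+\Delta]$.
\item Each \emph{edge slot} $E_t$ has $P+1$ positions and begins at a multiple of $P$. We assign $Q$ of these slots to each edge of the graph.
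\item Each \emph{vertex slot} $V_s$ is a single position congruent to $q_0$ modulo $Q$.
\item Each \emph{left spacer} $T_t$ has at least $P^2$ positions, and each \emph{right spacer} $T'_s$ has at least $Q^2$. Moreover, $|T_0|\ge(\Delta+P)P$ and $|T'_n|\ge(\Delta+Q)Q$.
\end{itemize}
Working outwards from $B$, we can meet the congruences while exceeding each lower bound by less than $P$ or $Q$, respectively. Let $[A,A']$ be the union of all the intervals. It has length $O(n+|E|)$.

The document is $\D=W[A:A'+kQ]$, and we refer to its positions by their indices in $W$. The query string $u$ is $W[A:A']$ with the contents of each edge slot replaced by $a^{\kappa+1}$. Thus $|\D|-|u|=\Delta$. We write $g_{t,0},\dots,g_{t,\kappa}$ for the positions of $u$ that replace $E_t$, and $y_s$ for the position copied from $V_s$, which carries $b$. All other positions of $u$ are \emph{skeleton positions}. We name each of them by the position of $W$ from which it was copied.

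We impose $L$ between the following pairs of positions of $u$:
\begin{enumerate}
\item[(C1)] $p$ and $q$, whenever $p$ is in a left spacer, $q$ is in a right spacer, and $(p,q)\in R$;
\item[(C2)] $g_{t,0}$ and $y_s$, and also $g_{t,\kappa}$ and $y_{s'}$, whenever $E_t$ is assigned to the edge $\{s,s'\}$ with $s<s'$;
\item[(C3)] $g_{t,j}$ and $q$, whenever $0<j<\kappa$, $q\in T'_n$ and $q\equiv q_0\pmod Q$.
\end{enumerate}
The idea is that an edge slot has room for only $\kappa$ of its $\kappa+1$ query positions inside $S$. One of the two outer positions has to leave $S$, and it can do so only if the corresponding $y_s$ moves.

\begin{lemma}\label{lem:complete}
If the graph has a vertex cover $U$ with $|U|\le k$, then there is a $\C$-embedding.
\end{lemma}

\begin{proof}
Map the positions of the left spacers and of $B$ to themselves. Let $c_s=|U\cap[1,s]|$, with $c_0=0$, and map each $q\in T'_s$ to $q+c_sQ$. For $V_s=\{q\}$, map $y_s$ to $q+c_{s-1}Q$ if $s\notin U$. If $s\in U$, map it to the next position after $q+c_{s-1}Q$ that is congruent to $q_1$ modulo $Q$. That position is less than $Q$ further, so it precedes the image of $T'_s$.

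Let $E_t=[p,p+P]$ be assigned to $\{s,s'\}$ with $s<s'$. Let $r_1<\dots<r_\kappa$ be the elements of $S$ in $E_t$; none of them is an endpoint. Map $(g_{t,0},\dots,g_{t,\kappa})$ to
\[
\begin{cases}
(p,r_1,\dots,r_\kappa)&\text{if }s\in U,\ s'\notin U,\\
(r_1,\dots,r_\kappa,p+P)&\text{if }s\notin U,\ s'\in U,\\
(p,r_1,\dots,r_{\kappa-1},p+P)&\text{if }s,s'\in U.
\end{cases}
\]
The resulting map is increasing, preserves letters, and stays inside $\D$. It satisfies (C1) by periodicity. In (C2) and (C3), each pair of images either consists of an element of $S$ and a position congruent to $q_0$ modulo $Q$, or is congruent to $(0,q_1)$ modulo $(P,Q)$. Both kinds of pairs lie in $R$.
\end{proof}

\begin{lemma}\label{lem:sound}
If there is a $\C$-embedding $e$, then the graph has a vertex cover of size at most $k$.
\end{lemma}

\begin{proof}
The \emph{offset} of a skeleton position $p$ is $\delta(p)=e(p)-p$. It is non-decreasing along every run of consecutive skeleton positions.

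\emph{Step 1: offsets are bounded.}
The image of the $i$-th position of $u$ lies between the $i$-th and the $(i+\Delta)$-th position of $\D$. Hence $\delta\in[0,\Delta]$ on the left spacers' first member $T_0$, and $\delta\in[kQ-\Delta,kQ]$ on $T'_n$. In general $|\delta|\le\Delta$, because a skeleton position is copied from that same range of $\D$. By the choice of $B$, all positions of $u$ before $B$ are mapped to left positions, and all those after $B$ to right positions. Each constraint therefore says that the corresponding pair of images lies in $R$.

\emph{Step 2: long stretches of constant offset agree.}
On each of $T_0$ and $T'_n$, the offset takes at most $\Delta+1$ values. So it has a constant value $d$ on some interval $I\subseteq T_0$ of $P$ positions, and a constant value $d'$ on some interval $J\subseteq T'_n$ of $Q$ positions. Since $e$ preserves letters and satisfies (C1), Lemma~\ref{lem:window} gives $(d,d')\in G$.

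Suppose that $\delta$ has a constant value $d''$ on $P$ consecutive positions of any left spacer. The same argument gives $(d'',d')\in G$. Thus $(d''-d,0)\in G$, and $d''\equiv d\pmod P$. Symmetrically, an offset that is constant on $Q$ consecutive positions of a right spacer is congruent to $d'$ modulo $Q$.

\emph{Step 3: every spacer has a reference offset.}
For each $t$, there is an integer $\theta_t\equiv d\pmod P$ with
\[
\delta(\min T_t)\le\theta_t\le\delta(\max T_t).
\]
Otherwise, $\delta$ would take at most $P-1$ values on $T_t$, none of them congruent to $d$. As $|T_t|\ge P^2$, one of these values would be taken on $P$ consecutive positions, contradicting Step~2. Symmetrically, for each $s$, there is an integer $\theta'_s\equiv d'\pmod Q$ with $\delta(\min T'_s)\le\theta'_s\le\delta(\max T'_s)$.

\emph{Step 4: reference offsets do not decrease.}
Let $E_t=[p,p+P]$. The images of $g_{t,0},\dots,g_{t,\kappa}$ lie strictly between $e(p-1)\ge p-1+\theta_{t-1}$ and $e(p+P+1)\le p+P+1+\theta_t$. So they lie in
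\begin{equation}\label{eq:slot}
[\,p+\theta_{t-1},\ p+P+\theta_t\,].
\end{equation}
There are at least two of them, so $\theta_t-\theta_{t-1}>-P$. This difference is a multiple of $P$, and hence $\theta_t\ge\theta_{t-1}$.

Similarly, for $V_s=\{q\}$ we have $e(y_s)\in[q+\theta'_{s-1},q+\theta'_s]$. So $\theta'_s\ge\theta'_{s-1}$, and in case of equality $e(y_s)\equiv q_0+d'\pmod Q$. Finally, $T_\mu$, $B$ and $T'_0$ form one run of skeleton positions. Together with Step~1, this yields
\begin{equation}\label{eq:chain}
0\le\theta_0\le\dots\le\theta_\mu\le\theta'_0\le\dots\le\theta'_n\le kQ .
\end{equation}

\emph{Step 5: the cover.}
Let $U=\{s\mid\theta'_s>\theta'_{s-1}\}$. Each $s\in U$ contributes at least $Q$ to the total increase in~\eqref{eq:chain}. Consider an edge with no endpoint in $U$, and a slot $E_t$ assigned to it. Each $g_{t,j}$ shares a constraint with a position whose image is congruent to $q_0+d'$ modulo $Q$. For $j\in\{0,\kappa\}$, this follows from (C2) and Step~4. For the other $j$, it follows from (C3), applied to the element of $J$ that is congruent to $q_0$. Since $(d,d')\in G$, all $\kappa+1$ images $e(g_{t,j})$ lie in $S+d$.

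If $\theta_t=\theta_{t-1}$, then the interval~\eqref{eq:slot} is a translate of $[0,P]$ by a number congruent to $d$ modulo $P$. It then contains only $\kappa$ elements of $S+d$, which is impossible. Hence $\theta_t>\theta_{t-1}$ for all $Q$ slots of the edge, so this edge also contributes at least $Q$ to the increase in~\eqref{eq:chain}.

Consequently, $|U|$ plus the number of uncovered edges is at most $k$. Adding one endpoint of each uncovered edge to $U$ gives the desired cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The instance can be built in polynomial time, and Lemmas~\ref{lem:complete} and~\ref{lem:sound} show that the reduction is correct. Moreover, $|\D|=O(n+|E|)$. Under ETH, Vertex Cover cannot be solved in time $2^{o(n+|E|)}$~\cite{ipz}.
\end{proof}

\section{Conclusions and Future Work}

For every finite set of regular gap-constraint languages, loop-convexity determines both the complexity of matching and the size of query automata. On the tractable side, evaluation is linear in the document and enumeration has a delay independent of it. On the other side, a single language suffices for NP-hardness.

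Two questions remain. The first is to find the best exponent of $|u|$ for each individual $\Gamma$. Our bound is tight up to a constant factor in the worst case over monoids of a given height, but the algorithm of~\cite{amrs} shows that some languages of large height are much easier. The second is whether counting is \#P-hard for every language that is not loop-convex. Our reduction shows only that it is NP-hard to decide whether the count is positive.

\appendix

\section{More Information About Loop-Convexity}\label{app:class}

\subsection{Examples and Closure Properties}

If Definition~\ref{def:loop} holds for $N$, then it holds for every larger value, since additional repetitions can be absorbed into $y$. It follows that the class is closed under intersection, and under adding or removing finitely many words. By Lemma~\ref{lem:forms}(iii), it is also closed under reversal. The following regular languages are loop-convex.

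\begin{itemize}
\item Left-convex languages, by definition, and right-convex languages, by reversal.
\item Finite and cofinite languages. This does not conflict with the hardness of $\{\ta\ta,\varepsilon\}$ in~\cite{amrs}, which also uses length constraints with bounds that grow with the input.
\item Languages in whose syntactic monoid $\sim_r$ or $\sim_\ell$ is equality. In the first case, $vzz'\equiv v$ implies $vz\equiv v$, so Lemma~\ref{lem:forms}(iii) holds; the second case is symmetric. This covers the piecewise testable languages~\cite{simon}, and hence all Boolean combinations of thresholds on letter counts.
\item Boolean combinations of languages $\Sigma^*w\Sigma^*$. If $N$ exceeds the lengths of the words $w$ involved, then $v$ and $xv$ in Definition~\ref{def:loop} contain the same such words as factors.
\item The language $(\ta\tb)^*\cup(\tb\ta)^*$. If $N\ge2$ and $v$ belongs to it, then $xv$ is alternating. Also, $|x|$ is even, because $x'$ and $x$ end with the same letter. This example shows that the conditions on letters in a frame matter: without them, $x'=z=\ta$ and $x=z'=\tb$ would give a counterexample.
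\end{itemize}

Over $\{\ta,\tb\}$, the languages $\ta\Sigma^*$ and $\Sigma^*\ta$ are right-convex and left-convex, respectively, so their intersection is loop-convex. Their union is not: the frame $(\tb,\ta\tb,\tb\ta,\tb)$ fixes $v=\tb$ and violates Lemma~\ref{lem:forms}(iii). The complement of this union is $\{\varepsilon\}\cup(\tb\Sigma^*\cap\Sigma^*\tb)$, which is loop-convex. So the class is closed neither under union nor under complement.

Finally, a regular language $\{w\mid|w|\in K\}$ is loop-convex exactly if $K$ is finite or cofinite. Indeed, if $K$ is neither and has eventual period $p$, choose a large $n\notin K$ and $0<j<p$ with $n+j\in K$. The frame $(\ta^{p-j},\ta^j,\ta^j,\ta^{p-j})$ fixes $\ta^n$ and violates Lemma~\ref{lem:forms}(iii).

\subsection{Membership Testing}

\begin{theorem}
Deciding whether a given DFA accepts a loop-convex language is in NL. For NFAs, the problem is PSPACE-complete.
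\end{theorem}

\begin{proof}
Consider a complete DFA for $L$ with initial state $s_0$ and accepting set $F$. We write $s\cdot w$ for the state reached from $s$ on $w$. We claim that $L$ is not loop-convex if and only if there are a frame $(x',x,z,z')$ and a word $y$ with the following property. For $X=x'x$, $Z=zz'$, $s_1=s_0\cdot X$, $s_2=s_0\cdot xX$ and $t_i=s_i\cdot y$,
\[
s_i\cdot X=s_i,\quad t_i\cdot Z=t_i\quad(i=1,2),\qquad t_1\notin F,\quad t_2\in F,\quad t_1\cdot z\in F .
\]
Given these words, $v=X^\omega yZ^\omega$ and the frame $(X^{\omega-1}x',x,z,z'Z^{\omega-1})$ violate Lemma~\ref{lem:forms}(iii). Conversely, start from~\eqref{eq:witness}, and choose $j\geq1$ such that $X^j$ and $Z^j$ induce idempotent maps on the states. Then the frame $(X^{j-1}x',x,z,z'Z^{j-1})$ and the word $y=vZ^j$ have the stated property.

To test this property, guess the two distinguished letters of the frame and the constantly many states reached between the words in the conditions above. Each of the five words must then take one given tuple of states to another, with a prescribed first or last letter where applicable. This is reachability in a fixed power of the DFA. Since NL is closed under complement, the first statement follows. Running the same test on the subset automaton, with states generated on demand, takes polynomial space.

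For hardness, we reduce from the PSPACE-complete problem of deciding whether an NFA accepts all of $\{0,1\}^*$. Given an NFA for $K\subseteq\{0,1\}^*$, construct one for
\[
L=\ta^*\tb K\tb\ta^*\ \cup\ \{\ta^i\tb w\tb\ta^j\mid w\in\{0,1\}^*,\ i+j\text{ even}\}.
\]
If $K=\{0,1\}^*$, then $L=\ta^*\tb\{0,1\}^*\tb\ta^*$ is left-convex. If some $w$ is missing from $K$, then the frame $(\ta,\ta,\ta,\ta)$ fixes $v=\tb w\tb$ and violates Lemma~\ref{lem:forms}(ii).
\end{proof}

\section{No Dichotomy for Infinite Classes of Languages}

We adapt Ladner's delayed diagonalisation~\cite{ladner}; see~\cite{bg} for similar results on constraint satisfaction.

\begin{theorem}\label{thm:ladner}
If $\mathrm{P}\ne\mathrm{NP}$, then there is a class $\mathcal L$ of finite languages over $\{\ta,\tb\}$ with the following properties. One can decide in polynomial time whether a regular expression describes a member of $\mathcal L$. Matching with constraints from $\mathcal L$, given as regular expressions, is in NP but is neither in P nor NP-complete.
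\end{theorem}

\begin{proof}
For a set $A$ of non-negative integers, let $\mathcal L_A$ consist of the non-empty finite languages whose longest word has length in $A$. Let $\Pi_A$ be the corresponding matching problem, where instances using other languages are rejected. Given a regular expression, we can test finiteness and compute the length of a longest word in polynomial time, and this length is at most the size of the expression. So the answer to an instance of size $n$ depends only on $A\cap[0,n]$.

If $A$ is finite, then $\mathcal L_A$ is a finite set of loop-convex languages. We can identify the language of each expression by testing constantly many words, so $\Pi_A\in\mathrm P$ by Theorem~\ref{thm:main}(a).

If $A$ is cofinite, then $\Pi_A$ is NP-hard. To see this, we use the result of~\cite[Section~6]{amrs} that matching over $\{\ta,\tb\}$ is NP-hard when each constraint language is $\{\ta\ta,\varepsilon\}$ or has the form $\{w\mid\ell\le|w|\le r\}$ with $\ell\le r\le|\D|$. Add the word $\tb^N$ to each of these languages, where $N$ is the least element of $A$ above $|\D|+2$. This puts them in $\mathcal L_A$ without changing the answer, and they have expressions of polynomial size.

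Let requirement $2i$ say that the $i$-th clocked polynomial-time machine does not decide $\Pi_A$. Let requirement $2i+1$ say that the $i$-th clocked polynomial-time function does not reduce SAT to $\Pi_A$. We define a function $g$ with $g(0)=0$, and put $A=\{n\mid g(n)\text{ is even}\}$. To obtain $g(n+1)$, run $n$ steps of an exhaustive search for an input witnessing requirement $g(n)$. The search decides SAT and $\Pi_A$ by brute force, and aborts if it needs a value $g(j)$ with $j>n$. Set $g(n+1)=g(n)+1$ if it finds a witness, and $g(n+1)=g(n)$ otherwise. Then $g(n)$ is computable in time polynomial in $n$. Hence membership in $\mathcal L_A$ is decidable in polynomial time, and $\Pi_A\in\mathrm{NP}$.

Suppose that $g$ is eventually constant with value $t$. Then requirement $t$ has no witness, since the search would eventually find one. If $t$ is even, then $A$ is cofinite and $\Pi_A\in\mathrm P$. If $t$ is odd, then $A$ is finite and SAT reduces to $\Pi_A$. Both cases imply $\mathrm P=\mathrm{NP}$. So $g$ is unbounded, every requirement is met, and we can take $\mathcal L=\mathcal L_A$.
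\end{proof}

\end{document}
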